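\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}

\title{Stability of saturating flat antichains by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract:}
Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os described the saturating antichains of pairs and triples whose size is close to the minimum. Their proof rests on the triangle removal lemma and the Erd\H os--Simonovits stability theorem. We give a short proof that uses two counts of triangles and the Cauchy--Schwarz inequality instead. It also yields the exact minimum size and an error term of the best possible order.
\end{quote}

\section{Introduction}

A saturation problem asks how small a family can be if it has a given property and loses it whenever a new set is added. In this note the property is that of being an \textit{antichain}: no member contains another. An antichain $\cF\subseteq 2^{[n]}$ is \textit{saturating} if no larger antichain in $2^{[n]}$ contains it, and \textit{flat} if its members have at most two sizes and these are consecutive. We consider the sizes $2$ and $3$, assume $n\ge4$ throughout, and write $\cF_i=\cF\cap\binom{[n]}{i}$.

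The basic example is due to Gr\"uttm\"uller, Hartmann, Kalinowski, Leck and Roberts \cite{GHKLR}. Take a partition $[n]=A\cup B\cup C$ into non-empty sets with $|A|=|B|$, and a perfect matching $M$ between $A$ and $B$. Let $\cG(M)$ consist of the triples formed by a pair of $M$ and an element of $C$, together with all pairs that lie in none of these triples. Put
\[
m(n)=\binom n2-\frac{(n+1)^2}{8}.
\]

\begin{thm}[Gr\"uttm\"uller, Hartmann, Kalinowski, Leck, Roberts \cite{GHKLR}]
\label{thm:exact}
The minimum size of a saturating antichain $\cF\subseteq\binom{[n]}2\cup\binom{[n]}3$ is $\lceil m(n)\rceil$.
\end{thm}

The extremal families are also found in \cite{GHKLR}. The main structural result of \cite{GKLPPP}, Theorem 5 there, extends the picture to nearly extremal families.

\begin{thm}[Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi, Patk\'os \cite{GKLPPP}]
\label{thm:old}
The smallest saturating antichains in $\binom{[n]}2\cup\binom{[n]}3$ have $(\frac38-o(1))n^2$ members. If $\cF$ is any saturating antichain on these two levels with $|\cF|=(\frac38+o(1))n^2$, then there is a matching $M$ of $\lfloor n/4\rfloor$ pairs such that $\cG(M)$ is a saturating antichain and $|\cF\vartriangle\cG(M)|=o(n^2)$.
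\end{thm}

The proof in \cite{GKLPPP}, which is the only one we know of, applies the Ruzsa--Szemer\'edi triangle removal lemma \cite{RSz}, Tur\'an's theorem and the Erd\H os--Simonovits stability theorem \cite{E,Sim}, and then analyses the vertices of typical degree. Kalinowski, Leck and Roberts \cite{KLR} later adapted the removal argument to other set sizes. In Section~\ref{sec:flat} we prove Theorems~\ref{thm:exact} and~\ref{thm:old} without any of these tools. We obtain the stability statement in the following stronger form.

\begin{thm}
\label{thm:main}
There is an absolute constant $K$ with the following property. Let $1/n\le\delta\le1$, and let $\cF\subseteq\binom{[n]}2\cup\binom{[n]}3$ be a saturating antichain with $|\cF|\le m(n)+\delta^2n^2$. Then
\[
|\cF\vartriangle\cG(M)|\le K\delta n^2
\]
for some matching $M$ of $\lfloor n/4\rfloor$ pairs.
\end{thm}

Since $m(n)=\frac38n^2-O(n)$, Theorem~\ref{thm:old} follows from Theorem~\ref{thm:exact} and the case $\delta=o(1)$ of Theorem~\ref{thm:main}.

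Several ideas below are borrowed. The translation into graphs comes from \cite{GHKLR}. The argument of that paper, as we remember it, also counts triangles against degrees, so we claim no priority for the degree inequality \eqref{eq:var}. The plan of finding a bipartition and then a matching inside one class is that of \cite{GKLPPP}. Taking a neighbourhood as one class is a classical device, used for stability by F\"uredi \cite{F}. Our contribution is to carry out the whole plan with the two counts in Lemmas~\ref{lem:deg} and~\ref{lem:match}.

\section{Saturating flat antichains}
\label{sec:flat}

The \textit{graph of} a family $\cF\subseteq\binom{[n]}2\cup\binom{[n]}3$ has vertex set $[n]$, and its edges are the pairs that do not belong to $\cF$. We begin by expressing saturation in terms of this graph.

\begin{lem}[\cite{GHKLR}]
\label{lem:graph}
A family $\cF\subseteq\binom{[n]}2\cup\binom{[n]}3$ with graph $H$ is a saturating antichain if and only if $\cF_3$ is the set of triangles of $H$ and every edge of $H$ lies in a triangle.
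\end{lem}

\begin{proof}
The family is an antichain exactly when all its triples are triangles of $H$. In that case a new triple can be added if and only if it is a triangle, and a new pair can be added if and only if it lies in no member of $\cF_3$. If neither can be added, then every triple contains a member of $\cF$ and every pair is contained in one, so no larger or smaller set can be added either.
\end{proof}

Thus a saturating antichain whose graph has $e$ edges and $t$ triangles has size
\begin{equation}
\label{eq:size}
|\cF|=\binom n2-e+t.
\end{equation}
The graph $H_M$ of $\cG(M)$ consists of $M$ and all pairs between $A\cup B$ and $C$. It satisfies the conditions of Lemma~\ref{lem:graph}, so $\cG(M)$ is a saturating antichain. If $|M|=a$, then $e=a+2a(n-2a)$ and $t=a(n-2a)$, which gives
\begin{equation}
\label{eq:con}
|\cG(M)|=m(n)+\frac{(n+1-4a)^2}{8}.
\end{equation}

Next come our two counts. In both, $H$ is a graph on $[n]$ with $t$ triangles in which every edge lies in a triangle. We write $N(v)$ for the neighbourhood of a vertex $v$ and $d(v)$ for its degree.

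\begin{lem}
\label{lem:deg}
For every vertex $v$ we have $\sum_{u\in N(v)}(d(u)-1)\le 2t$.
\end{lem}

\begin{proof}
The sum counts the two-edge paths $vuw$ starting at $v$. Assign to each of them a triangle containing $uw$, taking $\{v,u,w\}$ whenever $w\in N(v)$. A triangle $\{v,u,w\}$ through $v$ can be assigned only to $vuw$ and $vwu$. A triangle avoiding $v$ can be assigned only to paths with $u\in N(v)$ and $w\notin N(v)$, and at most two of its edges join $N(v)$ to its complement. So every triangle is assigned at most twice.
\end{proof}

\begin{lem}
\label{lem:match}
Let $[n]=X\cup Y$ be a partition, and let $\mu$ be the number of non-adjacent pairs between $X$ and $Y$. Take maximal matchings $M_X$ in $H[X]$ and $M_Y$ in $H[Y]$. Let $X_1,Y_1$ be the sets they cover, and put $X_0=X\setminus X_1$, $Y_0=Y\setminus Y_1$. Then
\[
|X_0||Y_0|+|X_1||Y_1|\le 2t-|X||Y|+6\mu.
\]
\end{lem}

\begin{proof}
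There are $\frac12|X_1||Y|$ triples made of an edge of $M_X$ and a vertex of $Y$. A non-adjacent pair between $X$ and $Y$ lies in at most one of them, so all but at most $\mu$ are triangles. In the same way, $M_Y$ and $X$ give at least $\frac12|X||Y_1|-\mu$ further triangles.

By maximality, $X_0$ and $Y_0$ are independent sets, so no triangle contains two edges between them. There are at least $|X_0||Y_0|-\mu$ such edges, and each lies in a triangle. These triangles have two unmatched vertices, so they have not been counted yet. Altogether,
\[
2t+6\mu\ge |X_1||Y|+|X||Y_1|+2|X_0||Y_0|=|X||Y|+|X_0||Y_0|+|X_1||Y_1|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $H$ be the graph of a saturating antichain $\cF$, with $e$ edges and $t$ triangles. Summing Lemma~\ref{lem:deg} over $v$ gives $\sum_u d(u)(d(u)-1)\le 2nt$. Hence $2n(e-t)\le\sum_u d(u)(n+1-d(u))$. Completing the square and using \eqref{eq:size}, we get
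\begin{equation}
\label{eq:var}
|\cF|\ge m(n)+\frac1{2n}\sum_{u\in[n]}\left(d(u)-\frac{n+1}2\right)^2.
\end{equation}
This proves the lower bound. For $a=\lfloor (n+2)/4\rfloor$, the size in \eqref{eq:con} is at most $m(n)+\frac12$, so it equals $\lceil m(n)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All implied constants are absolute. Both $\cF$ and $\cG(M)$ have $O(n^2)$ members, so by enlarging $K$ we may assume that $\delta$ is smaller than a suitable positive constant. Let $H$, $e$ and $t$ be as above. From \eqref{eq:var}, the Cauchy--Schwarz inequality and $\delta\ge1/n$ we obtain
\begin{equation}
\label{eq:reg}
\sum_{u\in[n]}\left|d(u)-\frac n2\right|\le\sqrt2\,\delta n^2+\frac n2\le2\delta n^2.
\end{equation}
Therefore $e=n^2/4+O(\delta n^2)$, and \eqref{eq:size} gives $t=n^2/8+O(\delta n^2)$.

\smallskip
\textit{The bipartition.} Let $t(v)$ be the number of edges inside $N(v)$, so that $\sum_v t(v)=3t=O(n^2)$. By \eqref{eq:reg}, the average of $|d(v)-n/2|+t(v)/n$ is $O(\delta n)$. Choose a vertex $v$ for which this quantity is at most the average, and put $X=N(v)$, $Y=[n]\setminus X$. Both classes have size $n/2+O(\delta n)$. By \eqref{eq:reg} again, the number of edges between them is
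\[
\sum_{x\in X}d(x)-2t(v)=\frac{n^2}4+O(\delta n^2).
\]
Both $|X||Y|$ and $e$ are also $n^2/4+O(\delta n^2)$. So $H$ differs from the complete bipartite graph $K_{X,Y}$ in $O(\delta n^2)$ pairs. From now on $X$ and $Y$ play symmetric roles.

\smallskip
\textit{The matching.} Lemma~\ref{lem:match} now gives
\[
|X_0||Y_0|+|X_1||Y_1|=O(\delta n^2).
\]
If $X_0$ and $Y_0$ both had fewer than $n/4$ elements, then $X_1$ and $Y_1$ would both have at least $n/5$, which is impossible for small $\delta$. So we may assume $|Y_0|\ge n/4$, and then $|X_0|=O(\delta n)$. In other words, $M_X$ covers all but $O(\delta n)$ vertices of $X$.

\smallskip
\textit{The comparison.} Add or delete $O(\delta n)$ pairs to turn $M_X$ into a matching $M$ of exactly $\lfloor n/4\rfloor$ pairs; the added pairs need not be edges of $H$. Let $\cG=\cG(M)$. The set $A\cup B$ covered by $M$ differs from $X$ in $O(\delta n)$ vertices. Hence $H_M$ differs from $K_{X,Y}$, and so from $H$, in $O(\delta n^2)$ pairs. That is, $|\cF_2\vartriangle\cG_2|=O(\delta n^2)$.

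A triple of $\cG\setminus\cF$ contains an edge of $H_M$ that is missing from $H$. This edge is either one of the $O(\delta n)$ added pairs, each of which lies in fewer than $n$ triples of $\cG$, or one of $O(\delta n^2)$ missing pairs between $A\cup B$ and $C$, each of which lies in exactly one. Thus $|\cG\setminus\cF|=O(\delta n^2)$. Finally, \eqref{eq:con} gives $|\cF|\le|\cG|+\delta^2n^2$, so $|\cF\setminus\cG|=O(\delta n^2)$ as well.
\end{proof}

\section{Final remarks and open problems}

We close with a remark on sharpness and two questions.
\begin{itemize}
\item
The order $\delta n^2$ in Theorem~\ref{thm:main} cannot be improved for $4/n\le\delta\le1/2$. Let $j=\lfloor\delta n/4\rfloor$, and let $M'$ be a matching of $\lfloor n/4\rfloor-j$ pairs. By \eqref{eq:con}, $\cG(M')$ satisfies the hypothesis of the theorem. Any matching $M$ of $\lfloor n/4\rfloor$ pairs has at least $j$ pairs outside $M'$. Each of them lies in at least $n/2$ triples of $\cG(M)$ and in at most two triples of $\cG(M')$. So $|\cG(M)\vartriangle\cG(M')|\ge j(n/2-2)=\Omega(\delta n^2)$.
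\item
Suppose that the size of $M$ may be chosen freely. Can the bound in Theorem~\ref{thm:main} then be lowered to $O(\delta^2n^2+n)$?
\item
The paper \cite{GKLPPP} also contains bounds for saturating $k$-Sperner families and for flat antichains on levels $l$ and $l+1$ with $l\ge3$. These are separate results, and we have not treated them. The lower bound for $l\ge3$ uses the hypergraph removal lemma. Is there an analogue of Lemma~\ref{lem:deg} that can replace it?
\end{itemize}

\end{document}
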